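\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
\LARGE On the extremality of ellipsoids for the face numbers of random polytopes \normalsize

\vspace{0.4cm}
\rule{5cm}{0.01cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The convex hull of $n$ uniform random points in a $d$-dimensional convex body is a random polytope. By theorems of Groemer and Efron, its expected number of vertices is largest when the body is an ellipsoid. For $d\le3$ the same holds for all face numbers. It is shown that this fails in high dimensions, for facets as well as for faces of any fixed positive dimension. A suitably rounded simplex exceeds the ellipsoid by a factor exponential in $d$.
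\end{abstract}

\section{Introduction}

Let $K\subset\R^d$ be a convex body and $n\ge d+1$. Write $F_k(K,n)$ for the expected number of $k$-dimensional faces of the convex hull of $n$ independent uniform points in $K$. This number is affinely invariant. The basic extremal question is whether it is maximal for the unit ball $B_d$, i.e. whether
\begin{equation}\label{question}
F_k(K,n)\le F_k(B_d,n).
\end{equation}

Groemer \cite{Gro}, extending work of Blaschke, proved that ellipsoids minimize the expected volume of a random polytope among bodies of given volume. Efron's identity \cite{Efr} turns this into a statement about vertices, and Euler's relation settles the other face numbers in low dimensions.

\begin{theorem}[Blaschke, Groemer, Efron]
Inequality \eqref{question} holds for $k=0$ in every dimension, and for every $k$ if $d\le3$.
\end{theorem}

The asymptotic results point the same way. For smooth $K$ with positive curvature and volume one, Reitzner \cite{Rei} showed that $F_k(K,n)\sim c_{d,k}\,\Omega(K)\,n^{(d-1)/(d+1)}$ as $n\to\infty$. Here $\Omega$ is the affine surface area, which is maximal precisely for ellipsoids. For polytopes the order is only $\log^{d-1}n$. So for each body of either kind, \eqref{question} holds for all $k$ once $n$ is large. We know of no place where \eqref{question} is stated as a formal conjecture, and of no earlier proof or counterexample with $d\ge4$ and $k\ge1$.

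Our main theorem answers the question in the negative for facets, and for all faces of nearly full dimension.

\begin{theorem}\label{main}
For every $c>1$ there are $\eta>0$ and $d_0$ with the following property. If $d\ge d_0$ and $n=\lfloor c^d\rfloor$, then some convex body $K\subset\R^d$ satisfies
$$F_k(K,n)\ge(1+\eta)^d\,F_k(B_d,n)\qquad\text{for all } (1-\eta)d\le k\le d-1 .$$
\end{theorem}

At the other end of the $f$-vector, \eqref{question} fails already for edges.

\begin{theorem}\label{low}
For every $k\ge1$ there are $c>1$, $\eta>0$ and convex bodies $K\subset\R^d$ such that, for $n=\lfloor c^d\rfloor$ and $d\to\infty$,
$$F_k(K,n)=(1-o(1))\binom n{k+1},\qquad F_k(B_d,n)\le(1+\eta)^{-d}\binom n{k+1}.$$
\end{theorem}

Some cases of \eqref{question} are not decided here. We do not compute $d_0$, and we say nothing about small $d\ge4$, subexponential $n$, or intermediate $k$ such as $k=d/2$.

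The closest earlier results also concern exponentially many points. Brazitikos and Pafis \cite{BP} proved that every full-dimensional log-concave distribution gives $d^{d/2}e^{O(d)}$ expected facets for a suitable such $n$. Bonnet and O'Reilly \cite{BO} determined the exponential factor for points on the sphere, and B\'ar\'any and F\"uredi \cite{BF} studied neighborliness for points in the ball. To compare two bodies we need the base of the exponential factor for both.

For this we use the method by which Reichenwallner and Reitzner \cite{RR}, continuing Rademacher \cite{Rad}, computed their planar counterexample to monotonicity under inclusion. They pass to random simplices in sections by the Blaschke--Petkantschin formula, and describe the lines cutting off a vertex of a triangle by their intercepts with the axes. We do the same in $\R^d$ for the rounded simplex
$$T_s=\Big\{x\in(0,\infty)^d:\ \sum x_i\le d,\ \ \sum\log x_i\ge-sd\Big\},\qquad s>0 .$$
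The rounding surface is invariant under positive diagonal maps of determinant one. Hence a single random simplex governs the whole integral.

With the digamma function $\psi=\Gamma'/\Gamma$, put for $\alpha>0$
$$\phi(\alpha)=\log\alpha-\psi(\alpha),\qquad \chi(\alpha)=\log\Gamma(\alpha)-\alpha\psi(\alpha)+\alpha,\qquad N(\alpha)=\frac{e^{2\chi(\alpha)}}{2\pi e}.$$

\begin{theorem}\label{rounded}
Let $1<\beta<\alpha$ and $\gamma>0$ satisfy $\phi(\alpha)+\phi(\gamma)<\phi(\beta)$. Let $c=\sqrt{N(\beta)/N(\alpha)}$ and $n=\lfloor c^d\rfloor$. Then there are $s_d\to\phi(\beta)$ with
$$F_{d-1}(T_{s_d},n)\ge\big(2\pi d\,\alpha N(\gamma)\big)^{d/2}e^{-o(d)} .$$
\end{theorem}

For the ball there is an upper bound of the same form, with $c^2-1$ in place of $\alpha N(\gamma)$. As a numerical illustration, $\alpha=\gamma=2$ and $\beta=1.06$ give $c\approx1.470$ and
$$\alpha N(\gamma)\approx1.178>1.161\approx c^2-1 .$$
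The proofs do not rely on numerical values.

Section~\ref{prel} collects the tools. Section~\ref{sec:rounded} treats the rounded simplex and proves Theorem~\ref{rounded}. In Section~\ref{sec:main} we compare with the ball and obtain Theorems~\ref{main} and~\ref{low}. Background on integral geometry and random polytopes can be found in the book of Schneider and Weil \cite{SW}.

\section{Preliminaries}\label{prel}

Landau symbols refer to $d\to\infty$ with the other parameters fixed, unless another limit is named. We write $\kappa_d=\vol B_d$ and $H_{t,u}=\{x:\langle x,u\rangle=t\}$. The volume of a simplex, taken in its own dimension, is denoted by $\Delta$. For a subset $A$ of a hyperplane, put
$$J(A)=\int_{A^d}\Delta(x_1,\dots,x_d)\;d(x_1,\dots,x_d).$$

Almost surely, $d$ of the random points span a facet exactly when the others lie on one side of their affine hull. The affine Blaschke--Petkantschin formula therefore gives the following classical representation.

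\begin{lemma}[cf. \cite{SW}, Sections 7.2 and 8.2]\label{bp}
Let $v(t,u)$ be the fraction of the volume of $K$ lying in $\{x:\langle x,u\rangle\le t\}$. Then, with Lebesgue measures $dt$ and $du$,
$$F_{d-1}(K,n)=\binom nd\frac{(d-1)!}{(\vol K)^d}\int_{S^{d-1}}\int_\R(1-v(t,u))^{n-d}\,J(K\cap H_{t,u})\;dt\;du .$$
\end{lemma}

\begin{lemma}[cf., e.g., \cite{Rad}]\label{second}
If $X_0,\dots,X_m$ are independent and uniform in an $m$-dimensional convex body with covariance matrix $\sigma^2I$, then
$$\E\Delta(X_0,\dots,X_m)^2=\frac{m+1}{m!}\,\sigma^{2m}.$$
\end{lemma}

A random vector is isotropic if it has mean zero and covariance matrix $I$. Recall that projections of uniform distributions on convex bodies are log-concave.

\begin{lemma}[cf. \cite{LV}, Lemma 5.5, and Klartag \cite{Kla}]\label{shell}
An isotropic log-concave density on $\R$ is bounded by $1$. Moreover, there is a sequence $\varepsilon_j\to0$ such that every isotropic log-concave vector $Y$ in $\R^j$ satisfies
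$$\PP\big(|Y|\ge(1-\varepsilon_j)\sqrt j\big)\ge1-\varepsilon_j .$$
\end{lemma}

It follows that Lemma~\ref{second} predicts the first moment up to a subexponential factor, even after a small part of the body is removed.

\begin{lemma}\label{first}
In the situation of Lemma~\ref{second}, let $\PP(X_0\in A)\ge1-\delta_m$, where $\delta_m\to0$. Then, as $m\to\infty$, uniformly in the body and in $A$,
$$\E\big[\Delta(X_0,\dots,X_m)\,\mathbf 1(X_0,\dots,X_m\in A)\big]\ge\frac{\sigma^m}{\sqrt{m!}}\,e^{-o(m)} .$$
\end{lemma}

\begin{proof}
We have $m!\,\Delta=D_1\cdots D_m$, where $D_i$ is the distance of $X_i$ from the affine hull of $X_0,\dots,X_{i-1}$. Fix these earlier points and put $j=m-i+1$. Then $D_i=\sigma|Y-w|$ with a fixed $w\in\R^j$ and an isotropic log-concave $Y$ in $\R^j$.

Let $0<\varepsilon<1$. Project onto a $(j-1)$-dimensional subspace orthogonal to $w$ and apply Lemma~\ref{shell}. This gives $j_0=j_0(\varepsilon)$ such that, for $j>j_0$ and large $m$, the conditional expectation of $D_i\mathbf 1(X_i\in A)$ is at least
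$$\sigma(1-\varepsilon_{j-1})\sqrt{j-1}\,(1-\varepsilon_{j-1}-\delta_m)\ge\sigma(1-\varepsilon)\sqrt j .$$
For $j\le j_0$ we use $\PP(|Y_1-w_1|\ge1/4)\ge1/2$, which gives the lower bound $\sigma/16$ once $\delta_m\le1/4$. Integrating over $X_m,\dots,X_0$ in this order, we obtain at least
$$\tfrac34\,\sigma^m(m!)^{-1/2}(1-\varepsilon)^m(16\sqrt{j_0})^{-j_0}.$$
As $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

Finally, let $Z_\alpha$ have the gamma density
$$g_\alpha(x)=\frac{\alpha^\alpha}{\Gamma(\alpha)}\,x^{\alpha-1}e^{-\alpha x},\qquad x>0 .$$
It has mean $1$ and variance $1/\alpha$. The variable $\log Z_\alpha$ has mean $-\phi(\alpha)$ and differential entropy $\chi(\alpha)$, so $N(\alpha)$ is its entropy power. We have
\begin{equation}\label{deriv}
\chi'(\alpha)=\alpha\phi'(\alpha)=1-\alpha\psi'(\alpha)<0 .
\end{equation}
Thus $\phi$ and $N$ are strictly decreasing.

\begin{lemma}\label{stirling}
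Put $w=2\phi(\alpha)$ and $x=1/\alpha$. As $\alpha\to\infty$, we have $w=x+x^2/6+O(x^4)$ and
$$\alpha N(\alpha)=1+\frac w3+O(w^3),\qquad N(\alpha)=w+\frac{w^2}6+O(w^4).$$
\end{lemma}

\begin{proof}
Stirling's series gives
\begin{align*}
\psi(\alpha)&=\log\alpha-\tfrac x2-\tfrac{x^2}{12}+O(x^4),\\
\log\Gamma(\alpha)&=(\alpha-\tfrac12)\log\alpha-\alpha+\tfrac12\log2\pi+\tfrac x{12}+O(x^3).
\end{align*}
The first line is the expansion of $w$. Both together yield
$$\alpha N(\alpha)=e^{x/3+O(x^3)}=1+\tfrac x3+\tfrac{x^2}{18}+O(x^3).$$
It remains to note that $w+w^2/6=x+x^2/3+x^3/18+O(x^4)$.
\end{proof}

\section{Random polytopes in a rounded simplex}\label{sec:rounded}

Fix $\alpha>1$ and $s=\phi(\alpha)$. Put
$$M=\Big\{x\in(0,\infty)^d:\sum\log x_i\ge-sd\Big\},\qquad V(\rho)=\vol\Big(M\cap\Big\{\sum x_i\le\rho d\Big\}\Big).$$
The set $M$ is convex, and the set measured by $V(\rho)$ is $\rho\,T_{s+\log\rho}$. Let $V=V(1)=\vol T_s$, and let $Q=M\cap\{\sum x_i=d\}$ be the base of $T_s$.

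A uniform point of $T_s$ or $Q$ resembles a vector of independent copies of $Z_\alpha$. This is an instance of the familiar equivalence of ensembles, and we prove the version we need.

\begin{lemma}\label{body}
The following statements hold.
\begin{enumerate}
\item[(i)] $V=e^{d(\chi(\alpha)-\phi(\alpha))+O(\sqrt d)}$. The uniform density on $T_s$ is at most $e^{O(\sqrt d)}\prod g_\alpha(x_i)$.
\item[(ii)] $\vol_{d-1}Q=(\alpha+o(1))\sqrt d\,V$ and $V(e^{1/d^2})=(1+O(1/d))\,V$.
\item[(iii)] $Q$ has centroid $(1,\dots,1)$. Within its hyperplane it has covariance matrix $\sigma^2I$, where $1/\alpha-o(1)\le\sigma^2\le32$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $g(x)=\prod g_\alpha(x_i)$ and $g_0=e^{-d(\chi(\alpha)-\phi(\alpha))}$. Then
\begin{equation}\label{density}
g(x)=g_0\exp\Big((\alpha-1)\Big(\sum\log x_i+sd\Big)+\alpha\Big(d-\sum x_i\Big)\Big).
\end{equation}
So $g\ge g_0$ on $T_s$, and $V\le1/g_0$. Consider the subset of $T_s$ where both inner brackets lie in $[0,\sqrt d]$. By the central limit theorem for the nondegenerate pair $(\log Z_\alpha,Z_\alpha)$, its probability under $g$ has a positive limit. On it, $g\le g_0e^{2\alpha\sqrt d}$. Hence $V\ge e^{-O(\sqrt d)}/g_0$, and both claims follow.

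(ii) Suppose that $s+\log\rho=\phi(\beta)$ with $\beta>1$. Part (i), applied to $\beta$, gives
\begin{equation}\label{limit}
\frac1d\log V(\rho)\longrightarrow\chi(\beta)-s .
\end{equation}
By \eqref{deriv}, the limit has derivative $\alpha$ with respect to $\rho$ at $\rho=1$. The functions $\log V(\rho)$ are concave by the Brunn--Minkowski inequality, so their derivatives converge too. Thus $V'(1)=(\alpha+o(1))\,d\,V$. Now use $V'(1)=\sqrt d\,\vol_{d-1}Q$ and $V(\rho)\le V\exp((\rho-1)V'(1)/V)$.

(iii) The centroid and the form of the covariance matrix follow from symmetry under permutations. Let $X$ be uniform in $Q$. Then
$$(d-1)\sigma^2=\E\sum(X_i-1)^2=d\operatorname{Var}X_1 .$$
Markov's inequality gives $\PP(0\le X_1\le2)\ge1/2$. Hence $\operatorname{Var}X_1\le16$ by Lemma~\ref{shell}, and $\sigma^2\le32$.

For the lower bound, let $R$ be independent of $X$, with density proportional to $r^{d-1}$ on $[1,1+1/d]$. Then $RX$ is uniform in a set of volume at least $\vol_{d-1}Q/\sqrt d$. On this set $g\ge e^{-\alpha}g_0$ by \eqref{density}. By (i) and (ii), the density of $RX$ is at most $e^{O(\sqrt d)}g$.

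Under $g$, the event $\sum(x_i-1)^2\le(1/\alpha-\varepsilon)d$ is a lower deviation for a sum of independent nonnegative variables. Its probability is exponentially small in $d$, and so the same is true for $RX$. Since
$$\sum(RX_i-1)^2=R^2\sum(X_i-1)^2+d(R-1)^2,$$
we get $\liminf\sigma^2\ge1/\alpha-\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rounded}]
Define $\tau=\tau_d$ by $V(\tau)=nV/d$, and put
$$K=M\cap\Big\{\sum x_i\le\tau d\Big\}=\tau\,T_{s_d},\qquad s_d=s+\log\tau .$$
The limit in \eqref{limit} is strictly increasing in $\rho$, and $\log c=\chi(\beta)-\chi(\alpha)$. Hence $\tau\to e^{\phi(\beta)-\phi(\alpha)}$ and $s_d\to\phi(\beta)$. Fix $\tau'$ with
$$e^{\phi(\gamma)}<\tau'<e^{\phi(\beta)-\phi(\alpha)}.$$

For $y\in\R^d$, let $H_y=\{\sum e^{-y_i}x_i=d\}$ be the hyperplane with intercepts $de^{y_i}$. In Lemma~\ref{bp} we keep only the pairs $(t,u)$ with $t>0$ and $H_{t,u}=H_y$ for some $y$ in
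$$\mathcal Y=\Big\{y\in\R^d:\ 0\le\sum y_i\le\frac1d,\quad\sum e^{y_i}\le\tau'd,\quad\sum e^{2y_i}\le Cd\Big\}.$$
The size of this set is given by the next lemma, whose proof we postpone.

\begin{lemma}\label{help}
For a suitable constant $C=C(\gamma)$ we have $\vol\mathcal Y\ge e^{d\chi(\gamma)-o(d)}$.
\end{lemma}

Let $y\in\mathcal Y$ and $D=\diag(e^{y_1},\dots,e^{y_d})$. All estimates below are uniform in $y$.

We begin with the cap. Put $\rho=(\det D)^{1/d}\in[1,e^{1/d^2}]$. The map $D/\rho$ preserves volume and $M$, and takes $\{\sum x_i\le\rho d\}$ to $\{\sum e^{-y_i}x_i\le d\}$. So Lemma~\ref{body}(ii) gives $v(t,u)\le V(\rho)/V(\tau)\le(d+O(1))/n$. As $d^2/n\to0$, we have
\begin{equation}\label{cap}
(1-v(t,u))^{n-d}\ge e^{-d-O(1)},\qquad\binom nd\frac{(d-1)!}{(\vol K)^d}=(1-o(1))\frac{d^{d-1}}{V^d}.
\end{equation}

Next we treat the section. Let $A_y=\{x\in Q:\sum e^{y_i}x_i\le\tau d\}$. Since $\det D\ge1$, we have $DA_y\subset K\cap H_y$. For $X$ uniform in $Q$, the sum $\sum e^{y_i}X_i$ has mean at most $\tau'd$ and variance at most $32Cd$. By Chebyshev's inequality, $\PP(X\in A_y)\ge1-O(1/d)$. Lemmas~\ref{first} and~\ref{body} now yield
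\begin{equation}\label{section}
J(A_y)\ge(\vol_{d-1}Q)^d\,\frac{\sigma^{d-1}}{\sqrt{(d-1)!}}\,e^{-o(d)}\ge V^d(\alpha e)^{d/2}e^{-o(d)} .
\end{equation}

It remains to change variables. The substitution $z=u/t$ gives $dt\,du=|z|^{-d-1}dz$. The further substitution $z_i=e^{-y_i}/d$ has Jacobian $d^{-d}(\det D)^{-1}$. The hyperplane of $Q$ has distance $\sqrt d$ from the origin, and $H_y$ has distance $1/|z|$. Comparing cones with apex at the origin, we see that $D$ multiplies $(d-1)$-volumes in $Q$ by $\sqrt d\,|z|\det D$. It multiplies $J$ by the $(d+1)$-st power of this factor. Consequently,
\begin{equation}\label{jacobian}
J(K\cap H_y)\;dt\,du\ \ge\ d^{(1-d)/2}(\det D)^d J(A_y)\;dy\ \ge\ d^{(1-d)/2}J(A_y)\;dy .
\end{equation}

Inserting \eqref{cap}, \eqref{section} and \eqref{jacobian} into Lemma~\ref{bp}, and using Lemma~\ref{help}, we get
$$F_{d-1}(K,n)\ge\Big(\frac{\alpha d}e\Big)^{d/2}e^{d\chi(\gamma)-o(d)}=\big(2\pi d\,\alpha N(\gamma)\big)^{d/2}e^{-o(d)} .$$
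Since $K$ is a dilate of $T_{s_d}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{help}]
Let $p$ be the density of $W=\log Z_\gamma+\phi(\gamma)$. Then $\E W=0$, $\E e^W=e^{\phi(\gamma)}$ and $\E\log p(W)=-\chi(\gamma)$. Put $C'=\E e^{2W}+1$, and take any $\varepsilon\in(0,1)$ with $e^{\phi(\gamma)+3\varepsilon}\le\tau'$. Consider the set of $y$ with
$$\Big|\sum y_i\Big|\le\varepsilon d,\quad\sum e^{y_i}\le e^{\phi(\gamma)+\varepsilon}d,\quad\sum e^{2y_i}\le C'd,\quad\prod p(y_i)\le e^{-d(\chi(\gamma)-\varepsilon)} .$$
By the law of large numbers, it has probability at least $1/2$ under $\prod p(y_i)$ for large $d$. So its volume is at least $\frac12e^{d(\chi(\gamma)-\varepsilon)}$.

This set is covered by the $O(d^2)$ slabs $l/d\le\sum y_i\le(l+1)/d$ with integers $|l|\le2\varepsilon d^2$. Take the piece of largest volume and subtract $l/d^2$ from every coordinate. The translate lies in $\mathcal Y$ if $C=e^4C'$. Since $\varepsilon$ can be arbitrarily small, the claim follows.
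\end{proof}

\section{Proof of Theorems \ref{main} and \ref{low}}\label{sec:main}

\subsection{Facets of random polytopes in the ball}

We show that, for $c>1$ and $n=\lfloor c^d\rfloor$,
\begin{equation}\label{ball}
F_{d-1}(B_d,n)\le\big(2\pi d\,(c^2-1)\big)^{d/2}e^{o(d)} .
\end{equation}
This is the rate found for the sphere in \cite{BO}.

Let $\xi$ be a coordinate of a uniform point in $B_d$. Its density is $a(t)=\kappa_{d-1}r^{d-1}/\kappa_d$, where $r=\sqrt{1-t^2}$. Put $v=\PP(\xi>t)$. For $t\ge0$ the corresponding cap lies in a ball of radius $r$, so
\begin{equation}\label{capball}
v\le r^d .
\end{equation}
Given $\xi>t\ge0$, the variable $1-\xi^2$ has density proportional to $x^{(d-1)/2}(1-x)^{-1/2}$ on $[0,r^2]$. The second factor is increasing, so the mean is at least $r^2(d+1)/(d+3)$. Direct integration gives $v\,\E[\xi\mid\xi>t]=a(t)r^2/(d+1)$. Therefore
$$\Big(\frac{r\,a(t)}{(d+1)v}\Big)^2\le\frac{\E[\xi^2\mid\xi>t]}{r^2}\le\frac1{r^2}-1+\frac2d\le v^{-2/d}-1+\frac2d .$$
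For $t<0$ the left side is at most its value at $t=0$, hence at most $2/d$. So the outer inequality holds for all $t\in(-1,1)$.

By Lemma~\ref{second} with $\sigma^2=r^2/(d+1)$, a random simplex in the section at height $t$ satisfies
$$\E\Delta\le\sqrt{\frac d{(d-1)!}}\,\Big(\frac{r^2}{d+1}\Big)^{(d-1)/2}.$$
We insert both bounds into Lemma~\ref{bp}, with $t$ replaced by $-t$, and take $v$ as the variable of integration. This gives
$$F_{d-1}(B_d,n)\le\kappa_d\sqrt{d!}\,(d+1)^{(d-1)/2}\;\E\Big(U^{-2/d}-1+\frac2d\Big)^{(d-1)/2},$$
where $U$ has density $d\binom nd v^{d-1}(1-v)^{n-d}$ on $[0,1]$.

The factor in front of the expectation is $(2\pi d)^{d/2}e^{o(d)}$. On $\{U\ge1/n\}$ the integrand is at most $(c^2-1+2/d)^{(d-1)/2}$. On $\{U<1/n\}$ it is at most $1/U$. This event contributes at most $2n/d!$, which decays faster than any exponential. This proves \eqref{ball}.

\subsection{Faces of high dimension}

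Fix $c>1$. For large $\alpha$, define $\beta\in(1,\alpha)$ by $N(\beta)=c^2N(\alpha)$ and $\gamma$ by $\phi(\gamma)=\phi(\beta)-\phi(\alpha)$. Put $p=2\phi(\alpha)$ and $q=2\phi(\gamma)$, so that $2\phi(\beta)=p+q$. By Lemma~\ref{stirling}, $q/p\to c^2-1$ as $\alpha\to\infty$, and
\begin{align*}
N(\alpha)\big(\alpha N(\gamma)-(c^2-1)\big)&=\alpha N(\alpha)\,N(\gamma)-\big(N(\beta)-N(\alpha)\big)\\
&=\Big(1+\frac p3\Big)\Big(q+\frac{q^2}6\Big)-\Big(q+\frac{pq}3+\frac{q^2}6\Big)+O(p^4)\\
&=\frac{pq^2}{18}+O(p^4).
\end{align*}
Fix $\alpha$ so large that this is positive. Then increase $\gamma$ slightly, so that $\phi(\alpha)+\phi(\gamma)<\phi(\beta)$ and still $\alpha N(\gamma)>c^2-1$. Theorem~\ref{rounded} and \eqref{ball} give $\theta>1$ such that, for all large $d$,
$$F_{d-1}(T_{s_d},n)\ge\theta^d\,F_{d-1}(B_d,n).$$

To pass to other $k$, recall that the random polytopes are almost surely simplicial. The face numbers of a simplicial $d$-polytope satisfy $f_k=\sum_{i=0}^{k+1}\binom{d-i}{k+1-i}h_i$ with $h_i=h_{d-i}\ge0$, see \cite[Section 8.3]{Zie}. In particular, $f_{d-1}=\sum_{i=0}^dh_i$. Also, every $k$-face lies in a facet. Hence, for $k+1\ge d/2$,
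$$\frac12f_{d-1}\le f_k\le\binom d{k+1}f_{d-1}.$$
If $0<\eta<1/2$ and $k\ge(1-\eta)d$, then $\binom d{k+1}\le(e/\eta)^{\eta d}$. Choosing $\eta$ with $(1+\eta)(e/\eta)^\eta<\theta$ proves Theorem~\ref{main}.\qed

\subsection{Faces of fixed dimension}

Fix $k\ge1$ and put $j=k+1$. The ratio $F_k(K,n)/\binom nj$ is the probability that the first $j$ points $X^1,\dots,X^j$ span a face.

We first choose the parameters. For $\beta>1$ define $\alpha>\beta$ by $\phi(\alpha)=\phi(\beta)-\phi(j\beta)$. With $x=1/\beta\to0$, Lemma~\ref{stirling} gives
$$2\phi(\alpha)=\frac kj\,x\Big(1+\frac x6\Big(1+\frac1j\Big)+O(x^3)\Big),$$
and then
\begin{align*}
N(\alpha)&=\frac kj\,x\Big(1+\frac x3+\frac{x^2}{18}\Big(1-\frac1{j^2}\Big)+O(x^3)\Big),\\
N(\beta)&=x\Big(1+\frac x3+\frac{x^2}{18}+O(x^3)\Big).
\end{align*}
So $N(\beta)/N(\alpha)>j/k$ for large $\beta$. Fix such a $\beta$, decrease $\alpha$ slightly, and choose $c$ such that
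\begin{equation}\label{choice}
\mu:=\phi(\alpha)-\phi(\beta)>-\phi(j\beta),\qquad\frac jk<c^2<\frac{N(\beta)}{N(\alpha)} .
\end{equation}

Let the points be uniform in $K=T_{\phi(\beta)}$. For positive $\lambda_1,\dots,\lambda_j$ with sum one, put
$$\Phi_d(\lambda)=\frac1d\sum_{i=1}^d\log\sum_{l=1}^j\lambda_lX^l_i,\qquad\Phi(\lambda)=\E\log\sum_{l=1}^j\lambda_lZ^l,$$
where $Z^1,\dots,Z^j$ are independent copies of $Z_\beta$. The function $\Phi$ is strictly concave and symmetric. Its unique maximum is therefore at the barycenter, where it equals $\E\log Z_{j\beta}=-\phi(j\beta)$.

The variable $\log\sum\lambda_lZ^l$ has exponential moments near zero. By Chernoff's bound and Lemma~\ref{body}(i), the probability of $|\Phi_d(\lambda)-\Phi(\lambda)|>\varepsilon$ is exponentially small for each $\lambda$ and $\varepsilon>0$. Realize all dimensions on one probability space. By the Borel--Cantelli lemma, almost surely $\Phi_d\to\Phi$ at all rational $\lambda$. The $\Phi_d$ are concave, so the convergence is locally uniform. Hence, with probability $1-o(1)$, the function $\Phi_d$ has an interior maximum $\lambda$ with $\Phi_d(\lambda)\le\mu$.

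On this event put $b=\sum\lambda_lX^l$. The partial derivatives $\frac1d\sum_iX_i^l/b_i$ agree for all $l$, and their average with weights $\lambda_l$ is $1$. So $X^1,\dots,X^j$ all lie in the hyperplane $\{\sum x_i/b_i=d\}$. Since $\sum\log b_i\le\mu d$, we have
$$K\cap\Big\{\sum x_i/b_i\le d\Big\}\subset\diag(b)\,T_{\phi(\alpha)} .$$
By Lemma~\ref{body}(i) and \eqref{choice}, the relative volume of this cap is at most
$$\frac{e^{\mu d}\vol T_{\phi(\alpha)}}{\vol T_{\phi(\beta)}}=\Big(\frac{N(\alpha)}{N(\beta)}\Big)^{d/2}e^{o(d)}=o(1/n).$$
With probability $1-o(1)$ it contains none of the other points, and then $X^1,\dots,X^j$ span a face. This is the first assertion of Theorem~\ref{low}.

Now let the points be uniform in $B_d$. By \eqref{choice} there is $\varepsilon>0$ with $c^2(k/j-\varepsilon)>1$. By \eqref{capball}, we have $\langle X^l,X^{l'}\rangle\le\varepsilon$ for all $l<l'\le j$, except with exponentially small probability. In that case the mean $x$ of $X^1,\dots,X^j$ satisfies $|x|^2\le1/j+\varepsilon$. We condition on such $X^1,\dots,X^j$ and use an argument of B\'ar\'any and Larman \cite{BL}.

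The set $B_d\cap(2x-B_d)$ is symmetric about $x$. It contains a cone with base radius $\sqrt{1-|x|^2}$ and height $1-|x|$, so its relative volume is at least $(k/j-\varepsilon)^{d/2}e^{-o(d)}$. The expected number of the remaining points in this set thus grows exponentially. By Chebyshev's inequality there are at least $3d$ of them, except with exponentially small probability.

By Wendel's theorem \cite{Wen}, the convex hull of $3d$ independent uniform points in a convex body symmetric about $x$ fails to contain $x$ in its interior with probability
$$2^{1-3d}\sum_{i=0}^{d-1}\binom{3d-1}i .$$
This is exponentially small as well. If $x$ is an interior point of the random polytope, then $X^1,\dots,X^j$ do not span a face. This proves the second assertion.\qed

\begin{thebibliography}{99}\small

\bibitem{BF} I.~B\'ar\'any and Z.~F\"uredi, On the shape of the convex hull of random points. \emph{Probab. Theory Related Fields} 77 (1988), 231--240.

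\bibitem{BL} I.~B\'ar\'any and D.~G.~Larman, Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35 (1988), 274--291.

\bibitem{BO} G.~Bonnet and E.~O'Reilly, Facets of spherical random polytopes. \emph{Math. Nachr.} 295 (2022), 1901--1933.

\bibitem{BP} S.~Brazitikos and M.~Pafis, Many facets in random polytopes from product and log-concave measures. arXiv:2608.26692 (2026).

\bibitem{Efr} B.~Efron, The convex hull of a random set of points. \emph{Biometrika} 52 (1965), 331--343.

\bibitem{Gro} H.~Groemer, On the mean value of the volume of a random polytope in a convex set. \emph{Arch. Math.} 25 (1974), 86--90.

\bibitem{Kla} B.~Klartag, A central limit theorem for convex sets. \emph{Invent. Math.} 168 (2007), 91--131.

\bibitem{LV} L.~Lov\'asz and S.~Vempala, The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30 (2007), 307--358.

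\bibitem{Rad} L.~Rademacher, On the monotonicity of the expected volume of a random simplex. \emph{Mathematika} 58 (2012), 77--91.

\bibitem{RR} B.~Reichenwallner and M.~Reitzner, On the monotonicity of the moments of volumes of random simplices. \emph{Mathematika} 62 (2016), 949--958.

\bibitem{Rei} M.~Reitzner, The combinatorial structure of random polytopes. \emph{Adv. Math.} 191 (2005), 178--208.

\bibitem{SW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}. Springer, Berlin, 2008.

\bibitem{Wen} J.~G.~Wendel, A problem in geometric probability. \emph{Math. Scand.} 11 (1962), 109--111.

\bibitem{Zie} G.~M.~Ziegler, \emph{Lectures on Polytopes}. Springer, New York, 1995.

\end{thebibliography}

\end{document}
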